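\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}\quad}

\title{Perfect-power products of factorials\\ and a theorem of Erd\H{o}s and Graham}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $m,n\ge2$ let $F_m(n)$ be the smallest number of distinct factorials, the largest being $n!$, whose product is an $m$-th power. Erd\H{o}s and Graham proved that $F_2(n)\le6$ for all composite $n$. For general $m$, Yudin recently obtained the bound $\exp(O(m\log m))$ along one arithmetic progression. We prove that $F_m(n)\ll m^{670}$ for almost all $n$, and that $F_m(n)\gg m^2/\log m$ for a positive proportion of $n$. Up to $O_m(X/(\log X)^2)$ exceptions $n\le X$, the upper bound fails only when one of $n,n-1,\dots,n-m+2$ is prime, and then no such product exists. For cubes there are only finitely many exceptions, so the finite values of $F_3$ are bounded. Under Dickson's conjecture the finite values of $F_m$ are unbounded for every large $m$. The main step is to write an arbitrary positive integer, up to $m$-th powers, as a product of polynomially many distinct factorials. For this we build a configuration of lattice progressions whose contributions telescope along parabolas.
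\end{abstract}

\section{Introduction}

Let $m,n\ge2$ be integers. A \emph{representation} of $n$ is a set of integers
\[
 1\le a_1<a_2<\cdots<a_k=n\qquad\text{such that}\qquad a_1!\,a_2!\cdots a_k!\ \text{ is an $m$-th power}.
\]
We write $F_m(n)$ for the smallest size of a representation, with $F_m(n)=\infty$ when none exists. The exponent of the largest prime $p\le n$ in the product is the number of $a_i\ge p$. So $F_m(n)$ can be finite only if
\[
 \text{none of }n,\ n-1,\ \dots,\ n-m+2\text{ is prime}.
\]
We call such $n$ \emph{eligible}.

The case of squares is well understood. Erd\H{o}s and Graham~\cite{EG} proved that $F_2(n)\le6$ for every eligible, that is composite, $n$. Tao~\cite{T} showed that there are $X^{1/2+o(1)}$ three-factor representations with $n\le X$. Yudin~\cite{Y} found the order of magnitude of the number of $n\le X$ with $F_2(n)=k$ for each $k$, and in particular proved that a positive proportion of $n$ need all six factors.

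Much less was known for $m\ge3$. The theory for squares rests on the fact that $y!\,(y-1)!$ is $y$ times a square, and this has no evident counterpart for higher powers. Erd\H{o}s and Graham~\cite[p.~354]{EG} asserted without proof that a bounded number of factorials suffices to produce infinitely many $m$-th powers. B\'erczes, Dujella, Hajdu, Saradha and Tijdeman~\cite{BDHST} studied which $n$ have a representation, and showed that $F_3(n)<\frac32\log n$ infinitely often; see the account in~\cite[Appendix~A]{Y}. Using the Davenport constant, Yudin~\cite[Corollary~A.2]{Y} proved that
\[
 F_m(n)\le\exp\bigl(O(m\log m)\bigr)
\]
for all large $n$ in some residue class depending on $m$, with the bound $\exp(O(m))$ when $m$ is a prime power. For the related problem on blocks of consecutive integers see Ska{\l}ba~\cite{S}.

Our first result covers almost all $n$, and shows that the number of factorials needed is polynomial in the exponent.

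\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that the following holds for every $m\ge2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item All but $O_m(X/(\log X)^2)$ eligible integers $n\le X$ satisfy $F_m(n)\le Cm^{670}$.
\item If $X$ is large in terms of $m$, at least $cX$ integers $n\le X$ satisfy $F_m(n)\ge cm^2/\log m$.
\end{enumerate}
\end{theorem}

We have not tried to reduce the exponent $670$. A simple sufficient condition on $n$ for the upper bound is given in Corollary~\ref{cor:smooth}.

\begin{corollary}\label{cor:main}
Let $k(m)$ be the least $k$ such that $F_m(n)\le k$ on a set of density one. Then
\[
 \frac{m^2}{\log m}\ll k(m)\ll m^{670}.
\]
The number of $n\le X$ with no representation is $(m-1)X/\log X+O_m(X/(\log X)^2)$.
\end{corollary}

\begin{proof}
By the sieve bound~\eqref{eq:tuples} for pairs of primes, the number of ineligible $n\le X$ is $(m-1)\pi(X)+O_m(X/(\log X)^2)$. Now apply Theorem~\ref{thm:main}.
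\end{proof}

In this notation the results of~\cite{EG,Y} give $k(2)=6$. To our knowledge $k(m)$ was not known to be finite for any $m\ge3$.

For cubes we can remove the exceptional set, which gives the full analogue of the theorem of Erd\H{o}s and Graham.

\begin{theorem}\label{thm:cubes}
There is a constant $C_3$ such that $F_3(n)\le C_3$ for every sufficiently large $n$ for which $n$ and $n-1$ are composite. In particular, $F_3$ takes only finitely many values.
\end{theorem}

One might expect the same for every $m$. This is true outside a very thin set, but standard conjectures on primes imply that it is false in general.

\begin{theorem}\label{thm:dichotomy}
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an absolute constant $C$ such that, for all $m\ge2$ and $r\ge1$,
\[
 \#\{n\le X:\ Cr^2m^{670}<F_m(n)<\infty\}\ll_{m,r}\frac X{(\log X)^r}.
\]
\item Assume Dickson's conjecture. Then for every sufficiently large $m$ the function $F_m$ takes arbitrarily large finite values.
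\end{enumerate}
\end{theorem}

Part (b) is the only conditional result in the paper.

\subsection*{Outline of the proofs}

\emph{Upper bounds.} The building block is a run of $m$ consecutive factorials,
\begin{equation}\label{eq:run}
 a!\,(a+1)!\cdots(a+m-1)!=(a!)^m\prod_{j=1}^{m-1}(a+j)^{m-j}.
\end{equation}
If $a=(Y+z)/d$ for a variable $Y$, then the factors $a+j$ are constant multiples of the linear forms $Y+z+jd$. Runs with different $d$ use different factorials, but their linear forms can coincide and cancel. This is also the source of the identities in~\cite[Appendix~A]{Y}, where the cancellation comes from a zero-sum theorem. We need to leave a prescribed factor uncancelled, and to use far fewer runs. We proceed as follows.
\begin{enumerate}[label=(\arabic*)]
\item We model a run by a progression in the lattice $\Z^8$. Suitable progressions attached to the points of a parabola form a \emph{ribbon}, in which everything cancels except at fewer than $m^2$ points, however long the ribbon is (Lemma~\ref{lem:ribbon}). Moving a single factorial raises the exponent at any chosen point of the parabola by one.
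\item We cover a large box $m$ times by parabolas, so that all exponents in the box can be adjusted freely. The few uncancelled points are then carried into the box by further progressions and by short ribbons (Proposition~\ref{prop:lattice}). Setting aside a flexible structure to deal with a small remainder is the idea of the absorbing method in combinatorics~\cite{RRS}.
\item We transfer the configuration to the integers with the Chinese remainder theorem, by a variant of an argument of Green and Ruzsa~\cite[Proposition~4.1]{GR}. It follows that every $y\ge1$ is, up to $m$-th powers, a product of $O(m^{667})$ distinct factorials with arguments $O_m(y)$ (Proposition~\ref{prop:basis}).
\item This lets us cancel all primes except those comparable in size with $n$. These are handled in Section~\ref{sec:large} for general $m$ and in Section~\ref{sec:cubes} for cubes.
\end{enumerate}

\emph{Lower bounds.} For a positive proportion of $n$, there are $\gg m/\log m$ integers among $n,\dots,n-m+2$ with one very large prime factor and no small ones. Each requires its own group of $m$ factorials (Section~\ref{sec:lower}). In Section~\ref{sec:dickson} a chain of prime pairs forces arbitrarily many such groups.

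\emph{Affine identities.} Appendix~\ref{app:affine} shows that the shortest identity of the kind constructed in~\cite[Theorem~A.1]{Y} has $\gg m^3/(\log m)^2$ and $\ll m^{667}$ factors.

\section{Notation and tools}\label{sec:tools}

We write $\N=\{1,2,\dots\}$. The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and $P(j)$ is the largest prime factor of $j$. For positive rationals, $u\simeq v$ means that $u/v$ is the $m$-th power of a rational. Implied constants do not depend on $m$ unless $m$ appears as a subscript.

\subsection{Profiles}
For a finite set $A\subset\N$ put $\Pi(A)=\prod_{a\in A}a!$. The \emph{profile} of $A$ is the function $e:\N\to\Z/m\Z$ given by $e(j)=\#\{a\in A:a\ge j\}\bmod m$. Then
\begin{equation}\label{eq:profile}
 \Pi(A)\simeq\prod_jj^{e(j)}.
\end{equation}
A finitely supported function $e$ is a profile if and only if
\begin{equation}\label{eq:steps}
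 e(j)-e(j+1)\in\{0,1\}\qquad\text{for all }j,
\end{equation}
and then $A=\{j:e(j)\ne e(j+1)\}$. In particular $|A|\le2\,|\supp e|$ and $\max A=\max\supp e$. If this maximum is $n\ge m$, then $n,n-1,\dots,n-m+2$ lie in $\supp e$, and
\begin{equation}\label{eq:valuation}
 v_p(\Pi(A))\equiv\sum_{p\mid j}e(j)\pmod m\qquad\text{for }p>\sqrt n.
\end{equation}

\subsection{Primes and sieves}
Let $\vartheta(x)=\sum_{p\le x}\log p$. By Huxley's theorem~\cite{Hux}, for large $x$ we have
\begin{equation}\label{eq:huxley}
 \vartheta(x)-\vartheta(x-y)\gg y\qquad(x^{3/5}\le y\le x/2).
\end{equation}
We need two standard consequences of the upper bound sieve~\cite[Chapter~2]{HR}. First, any $m$ consecutive integers include $O(m/\log m)$ with no prime factor $p\le m$. Second, if $\lambda_1,\dots,\lambda_r$ are increasing affine functions with rational coefficients, no two proportional, then
\begin{equation}\label{eq:tuples}
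 \#\{n\le X:\lambda_1(n),\dots,\lambda_r(n)\text{ are all prime}\}\ll_{\lambda_1,\dots,\lambda_r}\frac X{(\log X)^r}.
\end{equation}
Dickson's conjecture~\cite{D} states that finitely many increasing affine functions with integer coefficients are simultaneously prime infinitely often, unless some prime divides their product at every integer.

\section{A configuration of progressions}\label{sec:lattice}

Let $\Gamma=\Z\times\Z\times\Z^6$. We write its points as $z=(t(z),h(z),x(z))$, call $h(z)$ the \emph{height}, and use the maximum norm $\|\cdot\|$ on $\Z^6$. A \emph{segment} is a progression
\[
 z,\ z+d,\ \dots,\ z+md\qquad\text{with}\qquad t(d)=\pm1,\quad h(d)\ge1.
\]
We call $d$ its \emph{direction}, $z$ its \emph{bottom} and $z+md$ its \emph{top}; the other points are \emph{interior}. Either end may be \emph{marked}. Let $\epsilon_-,\epsilon_+\in\{0,1\}$ record whether the bottom and the top are marked. The \emph{weight} of the segment is the formal sum
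\begin{equation}\label{eq:weight}
 -\sum_{j=1}^{m-1}j\,[z+jd]\;-\;\epsilon_-[z]\;+\;\epsilon_+[z+md],
\end{equation}
with coefficients in $\Z/m\Z$; compare~\eqref{eq:run}. The weight of a family of segments is the sum of their weights. Ends are unmarked unless we say otherwise.

\begin{proposition}\label{prop:lattice}
There is a family of $O(m^{665})$ segments, some with marked ends, which has pairwise distinct directions and weight $[0]$.
\end{proposition}

Here $[0]$ is the origin of $\Gamma$ with coefficient one.

\subsection{Ribbons}
Put $\sigma(z)=1$ if $t(z)\le0$ and $\sigma(z)=-1$ otherwise. Let $z\in\Gamma$ with $|t(z)|\le m$, let $R,v\ge1$ be integers, and let $\theta,\gamma\in\Z^6$ with $\gamma\ne0$. With $\sigma=\sigma(z)$, define
\[
 Q(i,j)=z+\bigl(\sigma(j-i),\ v(i+j),\ (j-i)\theta+ij\gamma\bigr).
\]
This is affine in each of $i$ and $j$. The \emph{ribbon} with centre $z$, radius $R$ and parameters $(v,\theta,\gamma)$ consists of the $4R+2$ segments
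\[
 U_i:\ Q(i,i),\dots,Q(i,i+m),\qquad V_i:\ Q(i-m,i),\dots,Q(i,i)\qquad(|i|\le R).
\]
Their directions are, respectively,
\begin{equation}\label{eq:directions}
 (\sigma,\ v,\ \theta+i\gamma)\qquad\text{and}\qquad(-\sigma,\ v,\ -\theta+i\gamma),
\end{equation}
and these are pairwise distinct. By the choice of $\sigma$, all points of the ribbon satisfy $|t|\le m$.

\begin{lemma}\label{lem:ribbon}
The weight of a ribbon of radius $R$ is supported on fewer than $m^2$ points. Each has the form $Q(i,j)$, where $0<j-i<m$ and the numbers $i,j$ are either both within $m$ of $R$ or both within $m$ of $-R$.
\end{lemma}

\begin{proof}
The weight of $U_i$ is $-\sum_{k=1}^{m-1}k[Q(i,i+k)]$. Since $-(m-k)\equiv k$, the weight of $V_i$ is $\sum_{k=1}^{m-1}k[Q(i-k,i)]$. For each $k$ the sum over $i$ telescopes, leaving
\[
 \sum_{k=1}^{m-1}k\Biggl(\sum_{i=-R-k}^{-R-1}[Q(i,i+k)]-\sum_{i=R-k+1}^{R}[Q(i,i+k)]\Biggr).\qedhere
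\]
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
Let $b=\max(m,b_0)$, where the integer $b_0$ is a sufficiently large absolute constant. Put
\[
 K=b^{51},\qquad R=b^{12},\qquad\Theta=b^9K^2,
\]
and consider the box
\[
 S=\{(t,h,x)\in\Gamma:\ |t|\le m,\ |h|\le2K,\ \|x\|\le K^2\}.
\]
The implied constants in Steps 1--3 do not depend on $b_0$.

\step{Step 1: covering the box.}
Let $\gamma_0=(1,0,0,0,0,0)$. For every $z$ with $|t(z)|\le m$, $h(z)\in\{0,1\}$ and $\|x(z)\|\le2K^2$, take $m$ ribbons with centre $z$, radius $K$ and parameters $(1,\theta,\gamma_0)$. This makes $O(b^2K^{12})$ ribbons. There are $\gg\Theta^6/K=b^3K^{12}$ vectors $\theta\in[1,\Theta]^6$ whose first coordinate is divisible by $3K$, so we may give each ribbon a different one. The vector $\pm\theta+i\gamma_0$ determines $i$ through its first coordinate modulo $3K$, and hence also determines $\theta$. By~\eqref{eq:directions}, all directions used are distinct. They have height $1$.

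The top of $V_i$ in a ribbon with centre $z$ is $z+(0,2i,i^2\gamma_0)$. A point $(t,h,x)\in S$ has this form with $i=\floor{h/2}$ and one of our centres $z$. Therefore
\begin{equation}\label{eq:absorb}
 \text{every point of $S$ is the top of at least $m$ segments from Step 1.}
\end{equation}
By Lemma~\ref{lem:ribbon}, the total weight is supported on $O(b^4K^{12})$ points, all satisfying
\[
 |t|\le m,\qquad\bigl||h|-2K\bigr|\le3b,\qquad\|x\|\le2K^2+m\Theta+(K+m)^2\le2b\Theta.
\]

\step{Step 2: correcting the height.}
Let $z$ be one of these points. If $h(z)>0$, cancel its coefficient by adding fewer than $m$ segments with marked top $z$ and directions of the form $(-\sigma(z),K/b,\xi)$. If $h(z)<0$, use instead segments with marked bottom $z$ and directions $(\sigma(z),K/b,\xi)$. In all we add $O(b^5K^{12})$ segments, so we may give each a different $\xi\in[1,\Theta]^6$. These directions have height $K/b$, and so differ from those of Step~1.

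The total weight is now supported on the interior points of the new segments. There are $O(b^6K^{12})$ of these. The height of each has moved from $h(z)$ towards zero by an amount between $K/b$ and $K$, so they satisfy
\begin{equation}\label{eq:after-two}
 |t|\le m,\qquad|h|\le2K-\frac K{2b},\qquad\|x\|\le3b\Theta.
\end{equation}

\step{Step 3: returning to the box.}
Let $z$ be a point in the support of the current weight. Choose a nonzero $\gamma\in\Z^6$ with $\|\gamma+x(z)/R^2\|\le1$. Then
\[
 \|x(z)+R^2\gamma\|\le R^2,\qquad\|\gamma\|\le4b\Theta/R^2.
\]
Cancel the coefficient of $z$ by adding fewer than $m$ ribbons with centre $z$ and radius $R$, marking in each the top $Q(0,0)=z$ of $V_0$. Their parameters are $(v,\theta,\gamma)$, where
\begin{equation}\label{eq:choices}
 2\le v\le\frac K{10bR},\qquad\|\theta\|\le\frac{K^2}{2b}.
\end{equation}

We choose the pairs $(v,\theta)$ one ribbon at a time so that no direction is repeated. The heights $v$ differ from those used in Steps 1 and 2. The present step involves $O(b^7K^{12})$ ribbons, hence $O(b^7K^{12}R)$ directions. By~\eqref{eq:directions}, each direction already used rules out at most $2R+1$ pairs $(v,\theta)$ for the next ribbon. So the number of pairs ruled out is
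\[
 \ll b^7K^{12}R^2=b^{31}K^{12},
\]
whereas the number of pairs satisfying~\eqref{eq:choices} is
\[
 \gg\frac K{bR}\Bigl(\frac{K^2}b\Bigr)^6=b^{32}K^{12}.
\]
A choice is therefore always available.

The total weight is now supported on the points $Q(i,j)$ that Lemma~\ref{lem:ribbon} attaches to the new ribbons. We claim that they lie in $S$. They have $|t|\le m$, and by~\eqref{eq:after-two} and~\eqref{eq:choices} their heights satisfy
\[
 |h|\le2K-\frac K{2b}+4Rv\le2K.
\]
Moreover $|ij-R^2|\le2mR+m^2\le3bR$, so
\[
 \|x(Q(i,j))\|\le\|x(z)+R^2\gamma\|+3bR\|\gamma\|+m\|\theta\|\le R^2+\frac{12K^2}b+\frac{K^2}2\le K^2.
\]

\step{Step 4: absorbing the remainder.}
The weight is supported in $S$, and $0\in S$. Marking the top $z$ of a segment adds $[z]$ to the weight and changes nothing else. By~\eqref{eq:absorb}, we can mark tops of segments from Step~1 so that the weight becomes $[0]$.

The number of segments is $O(b^2K^{13}+b^5K^{12}+b^7K^{12}R)=O(b^{665})=O(m^{665})$.
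\end{proof}

\section{From progressions to factorials}\label{sec:transfer}

We first turn Proposition~\ref{prop:lattice} into an identity that is valid on a residue class. The condition $t(d)=\pm1$ was imposed for this purpose.

\begin{lemma}\label{lem:identity}
For every $q\in\N$ there are $D,Y_0\in\N$ with $(D,q)=1$, a rational $\kappa>0$, and $N\ll m^{666}$ increasing affine functions $a_1,\dots,a_N$ with the following property. If $Y\ge Y_0$ and $Y\equiv Y_0\pmod D$, then $a_1(Y),\dots,a_N(Y)$ are distinct positive integers and
\[
 a_1(Y)!\cdots a_N(Y)!\simeq\kappa Y.
\]
\end{lemma}

\begin{proof}
Take the family from Proposition~\ref{prop:lattice}, and let $d$ range over its directions. Choose an integer $B>2\max\|x(d)\|$ and put $\psi(t,h,x)=B^6h+\sum_{i=1}^6B^{i-1}x_i$. Then $\psi(d)>0$, and the pairs $(t(d),\psi(d))$ are distinct. Let $M=q\cdot(3\max\psi(d))!$ and define a homomorphism $\phi:\Gamma\to\Z$ by
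\[
 \phi(z)=t(z)+M\psi(z).
\]
Each $\phi(d)$ exceeds $1$ and is coprime to $M$. If $d\ne d'$, a common prime factor of $\phi(d)$ and $\phi(d')$ divides
\[
 t(d')\phi(d)-t(d)\phi(d')=M\bigl(t(d')\psi(d)-t(d)\psi(d')\bigr).
\]
The last factor is nonzero and at most $2\max\psi(d)$ in absolute value, so that prime would divide $M$. Hence the numbers $\phi(d)$ are pairwise coprime. Let $D$ be their product. By the Chinese remainder theorem there is a class $Y_0$ modulo $D$ on which
\[
 a=\frac{Y+\phi(z)}{\phi(d)}
\]
is an integer for every segment, where $z$ is its bottom and $d$ its direction.

To this segment we assign the $m$ arguments $a,a+1,\dots,a+m-1$, lowering the first by $\epsilon_-$ and raising the last by $\epsilon_+$. By~\eqref{eq:run}, the product of their factorials is
\[
 (a!)^m\,a^{-\epsilon_-}(a+m)^{\epsilon_+}\prod_{j=1}^{m-1}(a+j)^{m-j}.
\]
Here $a+j=(Y+\phi(z+jd))/\phi(d)$, and its exponent agrees modulo $m$ with the coefficient of $[z+jd]$ in~\eqref{eq:weight}. The total weight is $[0]$, so the product over all segments is $\simeq\kappa Y$, where $\kappa$ collects the powers of the $\phi(d)$. Arguments from different segments have different slopes as functions of $Y$. All arguments are therefore distinct and positive if the representative $Y_0$ is large enough.
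\end{proof}

Next we remove both the constant $\kappa$ and the congruence condition.

\begin{proposition}\label{prop:basis}
For every $y\in\N$ and every finite set $Z\subset\N$ there is a set $B\subset\N\setminus Z$ with
\[
 \Pi(B)\simeq y,\qquad|B|\ll m^{667},\qquad\max B\ll_m(|Z|+1)^my.
\]
\end{proposition}

\begin{proof}
Suppose first that $y\equiv1\pmod D$ for a fixed identity from Lemma~\ref{lem:identity}. Apply it with $Y=Y_0ys^m$, where $s\ge1$ and $s\equiv1\pmod D$. Each $a_i(Y)$ is strictly increasing in $s$, so at most $N|Z|$ values of $s$ produce an argument in $Z$. Thus some $s\le1+DN|Z|$ gives $N$ arguments outside $Z$, each $O_m((|Z|+1)^my)$, whose factorials have product $\simeq\kappa Y_0y$. Repeat this $m-1$ times with $1$ in place of $y$, each time adding to $Z$ the arguments already chosen. We obtain $mN$ distinct factorials with product $\simeq(\kappa Y_0)^my\simeq y$.

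For general $y$, fix two identities with coprime moduli $D_1$ and $D_2$. Write $y=y_1y_2$ with $(y_1,D_1)=(y_2,D_2)=1$. Choose $1\le u\le D_1D_2$ with $uy_1\equiv1\pmod{D_1}$ and $u\equiv1\pmod{D_2}$. Then $y_1\simeq(uy_1)\cdot u^{m-1}$, and the first case applies to both factors. Treat $y_2$ in the same way, with $D_1$ and $D_2$ interchanged. Four applications of the first case, enlarging $Z$ each time, give the set $B$.
\end{proof}

Consequently, in constructing a representation of $n$ we need only attend to primes of size comparable with $n$.

\begin{lemma}\label{lem:complete}
There is a constant $L_0=L_0(m)\ge1$ with the following property. Let $A$ be a set with maximum $n$ whose profile is supported on at most $T$ points, and let $L_0T^m\le L\le\sqrt n$. If $m\mid v_p(\Pi(A))$ for all $p>n/L$, then $F_m(n)\ll Tm^{668}$.
\end{lemma}

\begin{proof}
Let $e$ be the profile, and let $j'$ be the largest divisor of $j$ with no prime factor above $n/L$. By~\eqref{eq:profile} and the hypothesis, $\Pi(A)\simeq\prod_j(j')^{e(j)}$. Write $j'$ as a product of as few integers $\le n/L$ as possible. Any two of them have product above $n/L\ge\sqrt n$, so there are at most three. Hence $\Pi(A)^{-1}$ is equivalent to a product of at most $3mT$ integers $y\le n/L$.

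Apply Proposition~\ref{prop:basis} to each $y$ in turn, taking for $Z$ the union of $A$ and the sets already chosen. Throughout we have $|Z|\ll Tm^{668}$. The new arguments are thus $O_m(T^mn/L)$, and are less than $n$ if $L_0$ is large enough. The final union is a representation of $n$.
\end{proof}

\begin{corollary}\label{cor:smooth}
There is a constant $L_m$ such that $F_m(n)\ll m^{669}$ whenever $n\ge m$ and none of $n,n-1,\dots,n-m+2$ has a prime factor exceeding $n/L_m$.
\end{corollary}

\begin{proof}
Take $A=\{n-m+1,\dots,n\}$, $T=m$, $L=L_0m^m$ and $L_m=L^2$. The hypothesis implies $n\ge L^2$, so Lemma~\ref{lem:complete} applies.
\end{proof}

\section{Large prime factors}\label{sec:large}

Fix $r\ge1$, put $T=15m^2r^2$ and $L=L_0T^m$, and let $n$ be large in terms of $m$ and $r$. A prime $p$ is \emph{large} if $n/L<p\le n$. An integer in $[1,n]$ has at most one large prime factor, counted with multiplicity. Form a graph on the large primes by joining two of them if they have multiples in $[1,n]$ that differ by at most $2m$. Let $\mathcal C(n)$ be the union of the components containing a prime that divides some integer in $[n-2m,n]$.

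\begin{lemma}\label{lem:rare}
The number of $n\le X$ with $|\mathcal C(n)|\ge r$ is $O_{m,r}(X/(\log X)^r)$.
\end{lemma}

\begin{proof}
For such $n$ we can list distinct large primes $p_1,\dots,p_r$ so that each $p_k$ equals $(n+i)/u$ or $(u'p_l+i)/u$, where $l<k$, $|i|\le2m$ and $1\le u,u'\le L$. Thus $p_k=\lambda_k(n)$, where the increasing affine functions $\lambda_k$ come from a finite set depending only on $m$ and $r$. For $k\ne l$ the reduced fraction $p_k/p_l$ has numerator above $n/L$. So for large $n$ no two of the $\lambda_k$ are proportional, and~\eqref{eq:tuples} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Take $r=2$. By Lemma~\ref{lem:rare} it suffices to treat large eligible $n$ with $|\mathcal C(n)|\le1$. The profile of $A=\{n-m+1,\dots,n\}$ equals $i+1$ at $n-i$ for $0\le i\le m-2$, and vanishes elsewhere. If none of these $n-i$ has a large prime factor, we apply Lemma~\ref{lem:complete} to $A$.

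Otherwise $\mathcal C(n)=\{p\}$, and $p$ divides exactly one $n-i$. Since $n$ is eligible, $p\le n/2$. Add to $A$ the $m$ consecutive integers $p-i-1,\dots,p+m-i-2$. The profile acquires $m-1$ new points of support, all within $m$ of $p$, and its value at $p$ is $-(i+1)$. No new point other than $p$ has a large prime factor, because $\mathcal C(n)=\{p\}$. By~\eqref{eq:valuation}, Lemma~\ref{lem:complete} applies to the enlarged set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\textup{(a)}]
Suppose that $n$ is large, that $|\mathcal C(n)|<r$, and that $n$ has a representation, with profile $e$. By Lemma~\ref{lem:rare} it is enough to show that $F_m(n)\ll r^2m^{670}$. We do so by replacing $e$ with a profile of small support.

Let $H^*$ consist of $n$ and all multiples in $[1,n]$ of primes in $\mathcal C(n)$. Call $j\in H^*\setminus\{n\}$ \emph{isolated} if no other element of $H^*$ lies within $2m$ of it. Let $H$ consist of the non-isolated elements of $H^*$, including $n$, together with one isolated multiple of each prime in $\mathcal C(n)$ that has one.

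To bound $|H|$, let $p\ne p'$ be large primes. If $|up-u'p'|\le2m$ and $|wp-w'p'|\le2m$ with $1\le u,u',w,w'\le L$, then $|(uw'-wu')p|\le4mL<p$, so $u/u'=w/w'$. All such pairs $(u,u')$ are therefore multiples of one coprime pair. As $up\ne u'p'$, there are at most $2m$ of them. Adding the elements within $2m$ of $n$ and the chosen isolated ones, we get
\[
 |H|\le2mr^2+(2m+1)+r\le6mr^2.
\]

Define $f=e$ at the non-isolated elements of $H$. At the chosen isolated multiple of $p$, let $f$ be the sum of $e$ over all isolated multiples of $p$. If two neighbouring elements of $H$ are at most $2m$ apart, neither is isolated, and we put $f=e$ between them. In a longer gap, let $f$ pass to $0$ from each end in at most $m-1$ steps allowed by~\eqref{eq:steps}, and vanish in the middle. Do the same below $\min H$, and put $f=0$ above $n$. Then $f$ is the profile of a set with maximum $n$. It is supported within distance $m$ of $H$, hence on at most $(2m+1)|H|\le T$ points.

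Every multiple of a large prime in $[1,n]\setminus H$ is at distance more than $2m$ from $H$, so $f$ vanishes there. Thus $\sum_{p\mid j}f(j)=0$ for large $p\notin\mathcal C(n)$. For $p\in\mathcal C(n)$ this sum equals $\sum_{p\mid j}e(j)$, which is also $0$. Lemma~\ref{lem:complete} now gives $F_m(n)\ll r^2m^{670}$.
\end{proof}

\section{Cubes}\label{sec:cubes}

When $m=3$, condition~\eqref{eq:steps} places no restriction on the values of a profile at two integers that differ by $2$. This allows us to cancel the large primes one after another.

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
Let $L$ be a large constant, chosen below, and again call $p$ large if $n/L<p\le n$. Let $n$ be large in terms of $L$, with $n$ and $n-1$ composite. Put $e(j)=0$ for $j>n$, $e(n)=1$ and $e(n-1)=2$. For $j\le n-2$ define $e(j)\in\Z/3\Z$ as follows.
\begin{enumerate}[label=(\roman*)]
\item If $j$ is a large prime, let $e(j)=-\sum_{u\ge2}e(uj)$. For all other odd $j$ let $e(j)=0$.
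\item If $j$ is even, choose $e(j)$ in $\{e(j+1),e(j+1)+1\}\cap\{e(j-1),e(j-1)-1\}$, taking $0$ whenever possible.
\end{enumerate}
The intersection in (ii) is nonempty, since both sets have two of the three residues. The recursion is well defined: we work downwards, fixing $e(j-1)$ just before $e(j)$ when $j$ is even. Rule (ii) gives~\eqref{eq:steps} for all $j\le n-2$, except for $j=n-2$ when this is odd. In that case $e(n-2)=0$ and~\eqref{eq:steps} again holds. So $e$ is the profile of a set $A$ with maximum $n$. Every large prime $p$ is at most $n-2$, so $3\mid v_p(\Pi(A))$ by (i) and~\eqref{eq:valuation}.

It remains to bound the support. Define the \emph{successor} of a composite $j\in\supp e$ to be its large prime factor, if it has one. Define the successor of a large prime $p\in\supp e$ to be $p-1$ if $e(p)=1$ and $p+1$ if $e(p)=2$. By (i), a large prime in the support has a proper multiple in the support. By (ii), an even $j\le n-2$ lies in the support only if $e(j+1)=1$ or $e(j-1)=2$, and this neighbour is then a large prime. Hence every point of the support other than $n$ and $n-1$ is the successor of a point of the support.

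Taking successors twice leads from a large prime $p$ to a prime at most $(p+1)/2$. So there are no cycles, and the support is covered by the two chains of successors starting at $n$ and $n-1$. Each has length $O(\log L)$. Thus $T=|\supp e|\ll\log L$, and we can fix $L$ so large that $L_0(3)T^3\le L$ for all $n$ under consideration. Lemma~\ref{lem:complete} gives $F_3(n)\ll1$.
\end{proof}

\section{The lower bound}\label{sec:lower}

The next lemma comes from iterating the argument of~\cite[Lemma~4.2]{Y}. The subsequent use of a large prime factor to locate a second block follows~\cite[Lemma~4.3]{Y}.

\begin{lemma}\label{lem:support}
If $n$ is large in terms of $k$, the profile of a representation of $n$ with $k$ elements is supported on at most $n^{2/3}$ points.
\end{lemma}

\begin{proof}
List the elements as $n=n_1>\dots>n_k$ and put $n_{k+1}=0$. The profile equals $i$ on $(n_{i+1},n_i]$. Let $T_i$ be the number of points of the support above $n_i$, so that $T_1=0$. Suppose that $m\nmid i$ and that $y=\min(n_i-n_{i+1},n_i/2)$ is at least $n^{3/5}$. A prime in $(n_i-y,n_i]$ lies in the support, so by~\eqref{eq:profile} it has a proper multiple in the support. That multiple exceeds $n_i$. By~\eqref{eq:huxley},
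\[
 n_i-n_{i+1}\le2y\ll\vartheta(n_i)-\vartheta(n_i-y)\le T_i\log n.
\]
In all cases, then, $T_{i+1}\ll T_i\log n+n^{3/5}$. Hence $T_{k+1}\ll_kn^{3/5}(\log n)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Let $\mathcal G$ be the set of $j\le X$ with $P(j)>X^{9/10}$ and with no prime factor $p\le m$. For $n\le X$ let $I(n)$ be the set of $i\in[0,m-2]$ with $n-i\in\mathcal G$. We claim that, for $X$ large in terms of $m$,
\begin{equation}\label{eq:lower}
 F_m(n)\ge m\,|I(n)|.
\end{equation}

We may assume that $I(n)\ne\emptyset$, so that $n$ is large, and that $n$ has a representation $A$ with $|A|\le m^2$. Call a maximal interval of integers in the support of its profile a \emph{block}. If $[j,j']$ is a block with $j>1$, then $|A\cap[j-1,j']|$ is a positive multiple of $m$, and these sets are disjoint for different blocks. So it suffices to find $|I(n)|$ blocks not containing $1$. By Lemma~\ref{lem:support}, each block has at most $n^{2/3}$ elements.

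For $i\in I(n)$ write $n-i=u_ip_i$ with $p_i>n^{9/10}$ and $u_i<n^{1/10}$. Since $n-i$ lies in the support, by~\eqref{eq:valuation} so does another multiple $w_ip_i$, where $1\le w_i<u_i$. The block containing it does not contain $1$. For distinct $i,i'\in I(n)$ the integers $u_i$ and $u_{i'}$ are coprime, as a common prime factor would divide $i-i'$. Hence the fractions $w_i/u_i$ and $w_{i'}/u_{i'}$ in $(0,1)$ are distinct, and
\[
 |w_ip_i-w_{i'}p_{i'}|=\Bigl|\frac{w_i}{u_i}(n-i)-\frac{w_{i'}}{u_{i'}}(n-i')\Bigr|\ge\frac n{u_iu_{i'}}-m>n^{2/3}.
\]
The multiples $w_ip_i$ thus lie in different blocks, which proves~\eqref{eq:lower}.

Put $V=\prod_{p\le m}(1-1/p)\asymp1/\log m$. Summing $\pi(X/u)-\pi(X^{9/10})$ over the integers $u<X^{1/10}$ with no prime factor $p\le m$, we find from the prime number theorem that $|\mathcal G|=(V\log\frac{10}9+o(1))X$ as $X\to\infty$. So for large $X$ the mean of $|I(n)|$ over $n\le X$ is at least $c_1m/\log m$. By the first sieve bound in Section~\ref{sec:tools}, $|I(n)|\le c_2m/\log m$ for all $n$. Here $c_1,c_2>0$ are absolute. It follows that $|I(n)|\ge c_1m/(2\log m)$ for a proportion at least $c_1/(2c_2)$ of the integers $n\le X$, and~\eqref{eq:lower} finishes the proof.
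\end{proof}

\section{Long representations}\label{sec:dickson}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\textup{(b)}]
For $i\ge1$ let $\alpha_i$ be the unique number $2^u3^{-i}$, $u\in\Z$, in $(1/8,1/4]$, and put $J_i=\floor{1/\alpha_i}\in\{4,5,6,7\}$. Then $\alpha_1=1/6$, we have $J_i\alpha_i<1$ for $i\ge2$, and $3\alpha_{i+1}\in\{2\alpha_i,4\alpha_i\}$. Since $\log5/\log7$ is irrational, for large $m$ there are integers $b_i$ of the form $5^u7^w$, $u,w\ge1$, with
\[
 m\le b_iJ_i(J_i+1)\le1.01m.
\]
In particular $b_i\ge m/56$.

Fix $k\ge1$. Let $N=6^gs$, where $s$ is a large integer variable and $g$ is fixed so that $6\mid6^g\alpha_i$ for all $i\le k$. Put
\[
 n=N+6b_1-1,\qquad p_i^\pm=\alpha_iN\pm b_i,\qquad E_i=\Z\cap\bigcup_{j=1}^{J_i}\bigl[jp_i^-,\,jp_i^+\bigr)\qquad(i\le k).
\]
Then $E_i\subseteq[1,n]$, $m\le|E_i|\le1.01m$ and $n\in E_1$. We shall choose $s$ so that all the $p_i^\pm$ are prime. For $A\subseteq[1,n]$ we then have
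\begin{equation}\label{eq:pair}
 v_{p_i^-}(\Pi(A))-v_{p_i^+}(\Pi(A))=\sum_{a\in A}\Bigl(\floor{a/p_i^-}-\floor{a/p_i^+}\Bigr)=|A\cap E_i|.
\end{equation}

\step{Every representation is long.}
If a representation $A$ of $n$ meets $E_i$, then $|A\cap E_i|\ge m$ by~\eqref{eq:pair}, so $A$ omits at most $m/100$ elements of $E_i$. For $i<k$, the sets $E_i$ and $E_{i+1}$ share an interval around $3\alpha_{i+1}N$ with at least $4m/56$ elements. So $A$ meets $E_{i+1}$ as well. Since $n\in E_1$, it meets all of $E_1,\dots,E_k$. If $|i-i'|\ge2$, then $j\alpha_i\ne j'\alpha_{i'}$ for $1\le j,j'\le7$, and $E_i$ and $E_{i'}$ are disjoint. Hence $F_m(n)\ge k/2$.

\step{Cancelling the primes $p_i^\pm$.}
Let $\mathcal B=\{j\alpha_i:i\le k,\ 2\le j\le J_i\}\subset(1/4,1]$. For $\beta\in\mathcal B$, the intervals $[jp_i^-,jp_i^+)$ with $j\alpha_i=\beta$ are concentric and shorter than $m$. Choose $m$ consecutive integers covering their integer points, ending at $n$ when $\beta=1$. Let $A'$ be the union of these groups, so that $|A'\cap E_i|=|E_i|-2b_i$.

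For each $i\le k$ we add one more group, in three parts. First take $m-|E_i|+2b_i$ integers from $[p_i^-,p_i^+)$; this number lies between $0$ and $2b_i$. Next take fewer than $m$ consecutive integers starting at $p_i^+$, their number being congruent to $-v_{p_i^+}(\Pi(A'))$ modulo $m$. Finally take fewer than $m$ consecutive integers ending at $p_i^--1$, so that the size of the group is divisible by $m$. For $i'\ne i$ no multiple of $p_{i'}^\pm$ lies near $\alpha_iN$, so this group contributes a multiple of $m$ to the exponent of $p_{i'}^\pm$.

The resulting set $A$ has $m\mid v_{p_i^+}(\Pi(A))$ and $|A\cap E_i|=m$, and hence $m\mid v_{p_i^-}(\Pi(A))$ by~\eqref{eq:pair}. Its profile is supported on the integers
\begin{equation}\label{eq:forms}
 \beta N+l,\qquad\beta\in\mathcal B\cup\{\alpha_1,\dots,\alpha_k\},\quad|l|\le2m.
\end{equation}
Let $T=7k(4m+1)$, an upper bound for their number, and put $L=L_0T^m$.

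\step{Choosing $s$.}
Regard~\eqref{eq:forms} and the $p_i^\pm$ as affine functions of $s$ with integer coefficients. The two coefficients of $p_i^\pm$ are coprime, so a function in~\eqref{eq:forms} that is proportional to $p_i^\pm$ equals $jp_i^\pm$ for an integer $j\le7$. To each of the remaining functions assign its own prime $q>L$, dividing neither its leading coefficient nor its resultant with any $p_i^\pm$. Restrict $s$ to a residue class, modulo $35$ times the product of these primes, on which each such function is divisible by its prime and $s\equiv1\pmod{35}$.

On this class no $p_i^\pm$ is divisible by $2$, $3$, $5$, $7$ or an assigned prime. Any other prime divides no $p_i^\pm$ when it divides $s$. Dickson's conjecture therefore gives arbitrarily large $s$ in the class for which all the $p_i^\pm$ are prime. For large such $s$, the $p_i^\pm$ are the only primes above $n/L$ that can divide a point of the support. Lemma~\ref{lem:complete} shows that $F_m(n)<\infty$. Since $F_m(n)\ge k/2$ and $k$ is arbitrary, the proof is complete.
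\end{proof}

\section{Further questions}\label{sec:questions}

Corollary~\ref{cor:main} shows that $\log k(m)\asymp\log m$, but leaves a wide gap between the exponents. The lower bound in Appendix~\ref{app:affine} suggests that $2$ is not the right one.

\begin{question}
Does $\log k(m)/\log m$ converge, and if so, to what? What is $k(3)$, and what is the largest finite value of $F_3$?
\end{question}

The argument of Section~\ref{sec:cubes} is special to $m=3$, while that of Section~\ref{sec:dickson} needs $m$ to be large.

\begin{question}
For which $m$ are the finite values of $F_m$ bounded? Can Theorem~\ref{thm:dichotomy}(b) be proved unconditionally for some $m$?
\end{question}

\appendix
\section{The shortest affine identity}\label{app:affine}

An \emph{affine identity} of length $N\ge1$ is a list of distinct functions $\alpha_it+\beta_i$, $1\le i\le N$, with $\alpha_i\in\N$ and $\beta_i\in\Z$, such that $\prod_i(\alpha_it+\beta_i)!$ is an $m$-th power for all large integers $t$. Let $N(m)$ be the least possible length. Yudin~\cite[Theorem~A.1]{Y} proved that $N(m)\le\exp(O(m\log m))$. For example, $N(3)\le15$, because $a!\,(a-1)!\,(a-2)!$ is a cube times $a/(a-1)$ and
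\[
 \frac{6t+1}{6t}\cdot\frac{8t+1}{8t}\cdot\frac{9t+1}{9t}\cdot\frac{18t+3}{18t+2}\cdot\frac{24t+4}{24t+3}=\Bigl(\frac{6t+1}{6t}\Bigr)^3.
\]

\begin{theorem}\label{thm:affine}
For all $m\ge2$ we have $m^3/(\log m)^2\ll N(m)\ll m^{667}$.
\end{theorem}

We use the following form of the standard edge-isoperimetric inequality for grids.

\begin{lemma}\label{lem:grid}
A set of $s\ge1$ positive rationals contains at most $s\log_2s$ pairs of the form $\{y,py\}$ with $p$ prime.
\end{lemma}

\begin{proof}
If $s\ge2$, some valuation $v_p$ is nonconstant on the set. Split the set at a threshold for $v_p$ into nonempty parts of sizes $s_1\le s_2$. The pairs meeting both parts have ratio $p$ and are disjoint, so there are at most $s_1$ of them. Since $s_1\log_2s_1+s_2\log_2s_2+s_1\le s\log_2s$, the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
For the upper bound apply Lemma~\ref{lem:identity} with $Y=(Y_0+Dt)s_k^m$ for $k=1,\dots,m$. Here the integers $s_k\equiv1\pmod D$ are chosen to grow so fast that different $k$ give different slopes. The product of all the factorials is $\simeq(\kappa(Y_0+Dt))^m\simeq1$.

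For the lower bound, take an affine identity of length $N$. By Lemma~\ref{lem:support}, the profile of its set of arguments has support of size $O(t^{2/3})$ as $t\to\infty$, with a constant depending on the identity. The gaps between arguments of different slopes, and the gap below the smallest argument, have length of order $t$. So each slope $\alpha$ occurs a multiple of $m$ times.

For $x\in\alpha^{-1}\Z$ let $\rho_\alpha(x)\in\{0,\dots,m-1\}$ be the residue modulo $m$ of $\#\{i:\alpha_i=\alpha,\ \beta_i\ge\alpha x\}$, and put $\rho_\alpha(x)=0$ for other rationals $x$. The function $\rho=\sum_\alpha\rho_\alpha$ has finite support. By~\eqref{eq:profile}, the product of the factorials is equivalent to a constant times $\prod_x(t+x)^{\rho(x)}$. Taking a large prime $p$ and a large $t$ with $v_p(t+x)=1$ shows that $m\mid\rho(x)$ for every $x$.

Call a pair $(\alpha,x)$ \emph{initial} if $\rho_\alpha(x)=1$ and $\rho_\alpha(x+1/\alpha)=0$. There are exactly $N/m$ initial pairs. Let $x_1>x_2>\cdots$ be the points where $\rho>0$; there are at least $m-1$ of them. Fix $s\le m-1$ and put $E=\{x_i-x_s:i<s\}$. Suppose that $\rho_\alpha(x_s)>0$ and that $(\alpha,x_s)$ is not initial. Then $1/\alpha\in E$, and also $p/\alpha\in E$ for every prime $p<\rho_\alpha(x_s)$. There are fewer than $s$ such $\alpha$, and Lemma~\ref{lem:grid} gives
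\[
 \sum_\alpha\pi\bigl(\rho_\alpha(x_s)-1\bigr)\le s\log_2s,
\]
the sum being over these $\alpha$. By Chebyshev's estimate, $u\ll1+\pi(u-1)\log m$ for $1\le u<m$. So the non-initial pairs contribute $O(s(\log m)^2)$ to $\rho(x_s)$.

But $\rho(x_s)\ge m$. Hence, for a small absolute $c_0>0$, each $x_s$ with $s\le c_0m/(\log m)^2$ belongs to at least $m/2$ initial pairs. This gives $N/m\gg m^2/(\log m)^2$ for large $m$, and for bounded $m$ there is nothing to prove.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDHST} A.~B\'erczes, A.~Dujella, L.~Hajdu, N.~Saradha and R.~Tijdeman, \emph{Products of factorials which are powers}, Acta Arith. \textbf{190} (2019), 339--350.

\bibitem{D} L.~E. Dickson, \emph{A new extension of Dirichlet's theorem on prime numbers}, Messenger of Math. \textbf{33} (1904), 155--161.

\bibitem{EG} P.~Erd\H{o}s and R.~L. Graham, \emph{On products of factorials}, Bull. Inst. Math. Acad. Sinica \textbf{4} (1976), 337--355.

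\bibitem{GR} B.~Green and I.~Z. Ruzsa, \emph{On the arithmetic Kakeya conjecture of Katz and Tao}, Period. Math. Hungar. \textbf{78} (2019), 135--151.

\bibitem{HR} H.~Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, London, 1974.

\bibitem{Hux} M.~N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. \textbf{15} (1972), 164--170.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, \emph{A Dirac-type theorem for $3$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{S} M.~Ska{\l}ba, \emph{Products of disjoint blocks of consecutive integers which are powers}, Colloq. Math. \textbf{98} (2003), 1--3.

\bibitem{T} T.~Tao, \emph{Products of consecutive integers with unusual anatomy}, arXiv:2603.27990 (2026).

\bibitem{Y} F.~Yudin, \emph{Square products of factorials and a conjecture of Erd\H{o}s and Graham}, arXiv:2610.01899 (2026).

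\end{thebibliography}

\end{document}
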